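\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wb}{\overline{W}}

\title[Capacity of the range of random walk in dimension $5$]{Capacity of the range of random walk: \\ A short proof of moderate deviations in dimension $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the moderate deviation principle of Adhikari and Park for the capacity of the range of simple random walk on $\Z^5$, in both the Gaussian and the non-Gaussian regime. An exact identity for the capacity of a union reduces the non-Gaussian regime to the energy of the occupation measure for a bounded kernel. It produces no three-point error term, so the graphical moment estimates of the original proof are not needed. The energy is analyzed directly on the lattice by a Feynman--Kac argument. The proof also removes a logarithmic restriction and covers all deviations of order $o(n)$ in the non-Gaussian regime.
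\end{abstract}

\maketitle

\section{Introduction}

Let $(S_i)_{i\ge0}$ be a simple random walk on $\Z^5$, and let $\tau_A=\min\{i\ge1:S_i\in A\}$. The equilibrium measure and the capacity of a finite set $A$ are
\[
e_A(x):=\mathbf 1_A(x)\,\PP^x(\tau_A=\infty),\qquad \cp(A):=\sum_x e_A(x).
\]
The capacity of the range $S[0,n]=\{S_0,\dots,S_n\}$ grows linearly in $n$ \cite{JO}. Schapira \cite[Theorem~A]{Sch} showed that, for some $\sigma>0$,
\begin{equation}\label{eq:var}
\var \cp(S[0,n])\sim\sigma^2 n\log n .
\end{equation}
Adhikari and Park \cite{AP} then determined its moderate deviations. The purpose of this paper is to prove their result by a simpler method.

\subsection{Main Results}

Small deviations are governed by the variance.

\begin{theorem}\label{thm:gaussian}
If $1\ll b_n\ll\sqrt{\log n}$, then for every $\lambda>0$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\PP\Big(\pm\big\{\cp(S[0,n])-\E\cp(S[0,n])\big\}\ge\lambda\sqrt{nb_n\log n}\Big)=-\frac{\lambda^2}{2\sigma^2}.
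\]
\end{theorem}

Two other constants enter for larger deviations. With $S^1,S^2,S^3$ independent walks from the origin, set
\[
\gamma:=\PP\big(0\notin S^1[1,\infty),\ (S^1[0,\infty)\cup S^2[0,\infty))\cap S^3[1,\infty)=\emptyset\big).
\]
Let $G(x)=(4\pi^2|x|^3)^{-1}$, and let $\kappa$ be the best constant in the inequality
\begin{equation}\label{eq:GN}
D(f):=\iint f^2(x)G(x-y)f^2(y)\,dx\,dy\le\kappa^4\,\|f\|_2\,\|\nabla f\|_2^3,\qquad f\in H^1(\R^5).
\end{equation}
It is finite by the Hardy--Littlewood--Sobolev and Sobolev inequalities. In \cite{AP} these constants are called $\tilde\gamma_S$ and $\tilde\kappa(5,2)$.

\begin{theorem}\label{thm:non-gaussian}
If $\sqrt{\log n}\ll b_n\ll n^{1/3}$, then for every $\lambda>0$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\PP\Big(\cp(S[0,n])-\E\cp(S[0,n])\le-\lambda\sqrt{nb_n^3}\Big)=-I_5(\lambda),
\]
where $I_5(\lambda)=\frac12\big(5^{-5/2}\gamma^{-2}\kappa^{-4}\lambda\big)^{2/3}$.
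\end{theorem}

The same estimates give the upper tail of the cross term $\chi(A,B):=\sum_{x,y}e_A(x)G_D(x-y)e_B(y)$, where $G_D$ is the Green's function of the walk.

\begin{theorem}\label{thm:cross}
Let $S$ and $\tilde S$ be independent walks from the origin. If $1\ll b_n\ll n^{1/3}$, then for every $\lambda>0$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\PP\Big(\chi(S[0,n],\tilde S[0,n])\ge\lambda\sqrt{nb_n^3}\Big)=-2I_5(\lambda).
\]
\end{theorem}

These are Theorems~1--3 of \cite{AP}, where the last two are proved for $b_n\ll n^{1/3}(\log n)^{-8/3}$. The condition $b_n\ll n^{1/3}$ cannot be relaxed in Theorem~\ref{thm:non-gaussian}: if $b_n\asymp n^{1/3}$ and $\lambda$ is large, the event is empty. We do not treat the four-dimensional results of \cite{AP}.

\subsection{Related Work}

Asselah and Schapira \cite{AS} found the order of the lower tail for deviations between $n^{5/7}\log n$ and a small multiple of $n$. Adhikari and Okada \cite{AO} obtained a Gagliardo--Nirenberg constant in dimension $4$. The proof in \cite{AP} follows the scheme that Chen \cite{Chen} developed for the volume of the range. It controls high moments of three-point sums such as $\sum G_D(S_i-\tilde S_{j})G_D(S_i-\tilde S_{j'})$ by a graph reduction, proves a Brownian limit theorem for $\chi$, and applies the large deviation theorem of Bass, Chen, and Rosen \cite{BCR}. None of these steps is used here, and we quote no result of \cite{AP}.

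Several of our tools are borrowed. Dyadic splitting of the walk goes back to Le Gall \cite{LG}, and was applied to the capacity by Asselah, Schapira, and Sousi \cite{ASS18}. For two sets, the identity in Lemma~\ref{lem:union} is a variant of their decomposition formula \cite[Proposition~1.6]{ASS19}, and the resulting upper bound is used in \cite{AS}. What we add is to apply the identity to many pieces at once, and to bound its error by a small multiple of the quantity being estimated. The first bound in Lemma~\ref{lem:mutual} is \cite[Proposition~1]{AP}; we prove it by the resolvent method found in \cite{BCR,Chen}. Lemma~\ref{lem:sums} is a special case of the moment inequalities of Lata\l a \cite{Lat}, and we include a direct proof.

The idea of applying the Feynman--Kac formula to the square root of an energy is taken from \cite{Chen}. The upper bound in such arguments usually requires folding the walk onto a torus, or a compactification as in \cite{MV,Park}. We instead linearize a Hilbert norm along the path, a device familiar from martingale inequalities \cite{Pin} and online learning \cite{CBL}.

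\subsection{Notation}

We write $f\ll g$ for $f/g\to0$, and $b$ for $b_n$. The constant $C$ is universal and may vary between occurrences. For a random variable $X$ we put $\overline X=X-\E X$ and $\|X\|_{L^m}=(\E|X|^m)^{1/m}$. A sequence $Z_n$ is \emph{negligible at scale $a_n$} if $b^{-1}\log\PP(|Z_n|>\delta a_n)\to-\infty$ for every $\delta>0$. Adding such a term does not affect limits like those in Theorems~\ref{thm:gaussian}--\ref{thm:cross}, since the rates are continuous in $\lambda$. By Markov's inequality,
\begin{equation}\label{eq:negl}
Z_n\text{ is negligible at scale }a_n\text{ whenever }\|Z_n\|_{L^m}=o(a_n)\text{ for }m=2\lceil b\rceil .
\end{equation}

Let $P$ be the transition operator, $p_s(x)=\PP(S_s=x)$, and $G_D=\sum_{s\ge0}p_s$. We use the standard facts \cite{LL}
\begin{equation}\label{eq:standard}
p_s(x)\le C(1+s)^{-5/2},\qquad G_D(x)\sim5G(x)\ \text{ as }|x|\to\infty,\qquad G_De_A=1\ \text{ on }A .
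\end{equation}
Here a symmetric kernel $F$ acts by convolution, and $\langle\mu,F\nu\rangle=\sum_{x,y}\mu(x)F(x-y)\nu(y)$. If $F$ is positive semidefinite, then $\|\mu\|_F:=\langle\mu,F\mu\rangle^{1/2}$ is a seminorm. For an integer $t\ge1$ we split
\[
G_D=H_t+K_t,\qquad H_t:=\sum_{s<2t}p_s,\qquad K_t:=\sum_{s\ge2t}p_s .
\]
Both kernels are nonnegative. Both are also positive semidefinite, because $p_{2s}+p_{2s+1}$ is the kernel of $P^s(1+P)P^s$. In particular $K_t\le K_t(0)\le Ct^{-3/2}$.

Shifting $n$ by one does not change the theorems, so we work with $\cS_n:=\{S_0,\dots,S_{n-1}\}$. Counting each site at its last visit, $\E\cp(\cS_n)$ is the sum over $i<n$ of the probability that $S_i$ is not revisited before time $n$ and that an independent walk from $S_i$ never returns to $\cS_n$. This probability tends to $\gamma$ as $i$ and $n-i$ tend to infinity. Thus $\E\cp(\cS_n)/n\to\gamma$. Jain and Orey \cite{JO} proved that $\cp(\cS_n)/n$ has a positive almost sure limit, so $\gamma>0$.

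Finally, we use the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} in the following form. If $b^{-1}\log\E e^{\theta bY_n}$ converges for all $\theta\in\R$ to a finite differentiable function $\Psi(\theta)$, then $Y_n$ satisfies a large deviation principle with speed $b$ and good rate function $\sup_\theta\{\theta y-\Psi(\theta)\}$.

\section{Proof Outline}

\subsection{Splitting the Walk}

For $k\ge0$ and $1\le j\le2^k$, let
\[
I_{k,j}:=\{i\in\Z:(j-1)n2^{-k}\le i<jn2^{-k}\},\qquad A_{k,j}:=\{S_i:i\in I_{k,j}\},\qquad \ell_{k,j}:=\sum_{i\in I_{k,j}}\delta_{S_i}.
\]
Then $\ell:=\ell_{0,1}$ is the occupation measure of $\cS_n$, and $e_{A_{k,j}}\le\ell_{k,j}$ pointwise. Put
\[
W_k:=\sum_{j=1}^{2^k}\cp(A_{k,j}).
\]
This is a sum of independent terms, and $W_0=\cp(\cS_n)$. If $2^k\ge n$, each piece has at most one point, and $W_k$ is deterministic.

\subsection{The two regimes}

When $b\ll\sqrt{\log n}$, we take $2^L$ to be a power of $\log n$. The difference $\Wb_0-\Wb_L$ is then negligible, and $\Wb_L$ is a sum of independent terms with Gaussian tails.

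When $b\gg\sqrt{\log n}$, we take $2^k\asymp b^2$. Now $\Wb_k$ is negligible, and the deviation comes from $\Delta=W_k-W_0$. The relevant length scale is $r=\sqrt{n/b}$. The pieces $A_{k,j}$ are typically much smaller than $r$, so their equilibrium measures can be replaced by $\gamma\ell_{k,j}$ using only a law of large numbers. This leads to
\[
\Delta\approx\gamma^2\|\ell\|_{K_t}^2
\]
for $t$ slightly smaller than $r^2$. The deviations of the right-hand side are determined by an eigenvalue problem, whose value is given by \eqref{eq:GN}.

\subsection{Outline}

Section~\ref{sec:moments} contains the two moment bounds that we need. In Section~\ref{sec:prelim} we prove the identity for the capacity of a union, estimate the dyadic decomposition, and deduce Theorem~\ref{thm:gaussian}. Theorem~\ref{thm:non-gaussian} is proved in Section~\ref{sec:energy}, and Theorem~\ref{thm:cross} in Section~\ref{sec:cross}.

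\section{Moment inequalities}\label{sec:moments}

\begin{lemma}\label{lem:mutual}
Let $V(F)=\sum_{i,j=0}^TF(S_i-\tilde S_j)$, where $S$ and $\tilde S$ are independent walks from the origin. For all positive integers $T,m,t$,
\[
\|V(G_D)\|_{L^m}\le Cm^{3/2}\sqrt T,\qquad \|V(H_t)\|_{L^m}\le Cm^2\sqrt t .
\]
\end{lemma}

\begin{proof}
Let $F$ be $G_D$ or $H_t$, and let $u=\sum_se^{-ms/T}p_s$. For $\mathbf x=(x_1,\dots,x_m)$ put $U(\mathbf x)=\prod_{a=1}^mu(x_a-x_{a-1})$, with $x_0=0$. Let $U^\pi$ denote $U$ with its arguments permuted by $\pi$. Sorting the times gives
\[
\sum_{0\le i_1,\dots,i_m\le T}\PP(S_{i_1}=x_1,\dots,S_{i_m}=x_m)\le e^m\sum_\pi U^\pi(\mathbf x).
\]
The kernel $F^{\otimes m}$ is nonnegative, positive semidefinite, and invariant under permutations. Hence, by the triangle inequality,
\[
\E V(F)^m\le e^{2m}\Big\|\sum_\pi U^\pi\Big\|_{F^{\otimes m}}^2\le e^{2m}(m!)^2\|U\|_{F^{\otimes m}}^2\le\big(e^2m^2\sup u*F*u\big)^m .
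\]
In the last step we summed $U(\mathbf x)U(\mathbf y)\prod_aF(x_a-y_a)$ over $(x_m,y_m)$, then over $(x_{m-1},y_{m-1})$, and so on. By \eqref{eq:standard},
\[
u*G_D*u\le C\sum_{s\ge0}e^{-ms/T}(1+s)^{-1/2}\le C\big(1+\sqrt{T/m}\big),\qquad u*H_t*u\le C\sum_{s<2t}(1+s)^{-1/2}\le C\sqrt t .
\]
This proves the second bound, and the first one for $m\le T$. For $m>T$ we simply have $V(G_D)\le CT^2\le Cm^{3/2}\sqrt T$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $\xi_1,\dots,\xi_N$ be independent, with $\|\xi_i\|_{L^m}\le am^{3/2}$ for all $i$ and all integers $m\ge1$. Then, for even $m$,
\[
\Big\|\sum_i\overline{\xi_i}\Big\|_{L^m}\le Ca\big(\sqrt{Nm}+m^{3/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume that the $\xi_i$ are centered and that $a=1$. In the multinomial expansion of $\E(\sum\xi_i)^m$, only the terms with no exponent equal to $1$ survive. Consider a term whose nonzero exponents are $m_1,\dots,m_j\ge2$. Since $m_i^{m_i}\le e^{m_i}m_i!$ and $m_i^{m_i/2}\le2^{m_i}m^{m_i/2-1}$, it is at most
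\[
m!\prod_{i=1}^j\frac{m_i^{3m_i/2}}{m_i!}\le(2e)^m\,m^{3m/2-j}.
\]
There are at most $2^mN^j/j!$ such terms, and $j\le m/2$. Therefore
\[
\E\Big(\sum_i\xi_i\Big)^m\le(4e)^mm^{3m/2}\sum_{j\le m/2}\Big(\frac N{m^2}\Big)^j\frac{m^j}{j!}\le(4e^2)^mm^{3m/2}\Big(1+\frac N{m^2}\Big)^{m/2}.\qedhere
\]
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Decompositions}

The following deterministic lemma replaces all estimates on three-point sums.

\begin{lemma}\label{lem:union}
Let $A_1,\dots,A_N$ be finite sets with union $A$. Write $e_j=e_{A_j}$ and $\Delta=\sum_j\cp(A_j)-\cp(A)$. Then $\sum_je_j-e_A$ is a nonnegative measure of mass $\Delta$. Moreover, for every kernel $F$ with $0\le F\le G_D$,
\[
\sum_{i\ne j}\langle e_i,Fe_j\rangle-\Delta\,(\sup F)\sum_i\cp(A_i)\ \le\ \Delta\ \le\ \sum_{i\ne j}\langle e_i,G_De_j\rangle .
\]
\end{lemma}

\begin{proof}
Let $\mu_j$ be the restriction of $e_A$ to $A_j\setminus\bigcup_{i<j}A_i$. Then $\sum_j\mu_j=e_A$. Also $0\le\mu_j\le e_j$, because a walk that avoids $A$ avoids $A_j$. This gives the first claim. Both $G_De_A$ and $G_De_i$ equal $1$ on $A_i$, so
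\[
\cp(A_i)=\langle e_i,G_De_A\rangle=\mu_i(A_i)+\sum_{j\ne i}\langle e_i,G_D\mu_j\rangle .
\]
Summing over $i$, we obtain the identity
\[
\Delta=\sum_{i\ne j}\langle e_i,G_D\mu_j\rangle .
\]
The upper bound follows from $\mu_j\le e_j$. For the lower bound, replace $G_D$ by $F$ and write $\mu_j=e_j-(e_j-\mu_j)$. The nonnegative measures $e_j-\mu_j$ have total mass $\Delta$, so $\sum_{i\ne j}\langle e_i,F(e_j-\mu_j)\rangle\le\Delta\,(\sup F)\sum_i\cp(A_i)$.
\end{proof}

\subsection{A Priori Estimates}

The interaction between sibling pieces is measured by
\[
\Lambda_k(F):=2\sum_{j=1}^{2^k}\langle\ell_{k+1,2j-1},F\ell_{k+1,2j}\rangle .
\]

\begin{lemma}\label{lem:dyadic}
Let $m$ be even. For $0\le k<\log_2n$, we have $0\le W_{k+1}-W_k\le\Lambda_k(G_D)$ and
\begin{equation}\label{eq:Lambda}
\|\Lambda_k(G_D)\|_{L^m}\le C\sqrt n\,\big(2^{k/2}+2^{-k/2}m^{3/2}\big),\qquad\|\Lambda_k(H_t)\|_{L^m}\le C2^km^2\sqrt t .
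\end{equation}
For $0\le k\le L\le\lceil\log_2n\rceil$, we have
\begin{equation}\label{eq:W}
0\le\E(W_k-W_0)\le C\sqrt{2^kn},\qquad\|\Wb_L-\Wb_k\|_{L^m}\le C\sqrt n\,\big(L\sqrt m+2^{-k/2}m^{3/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:union} for two sets,
\[
0\le\cp(A_{k+1,2j-1})+\cp(A_{k+1,2j})-\cp(A_{k,j})\le2\langle\ell_{k+1,2j-1},G_D\ell_{k+1,2j}\rangle .
\]
Seen from the first point of the second piece, the two pieces are parts of independent walks of length at most $2n2^{-k}$. Lemma~\ref{lem:mutual} therefore bounds the $L^m$ norm of these variables by $Cm^{3/2}\sqrt{n2^{-k}}$ for every $m\ge1$. It also gives the second bound in \eqref{eq:Lambda}.

Different values of $j$ involve disjoint sets of increments. So Lemma~\ref{lem:sums} shows that both $\Wb_{k+1}-\Wb_k$ and $\overline{\Lambda_k(G_D)}$ have $L^m$ norm at most $C\sqrt n(\sqrt m+2^{-k/2}m^{3/2})$. In addition $\E\Lambda_k(G_D)\le C\sqrt{2^kn}$. Since $\sqrt m\le2^{k/2}+2^{-k/2}m^{3/2}$, the first bound in \eqref{eq:Lambda} follows. Summing over generations gives \eqref{eq:W}.
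\end{proof}

\begin{cor}\label{cor:apriori}
For $n\ge2$ and even $m$,
\[
\|\cp(\cS_n)-\E\cp(\cS_n)\|_{L^m}\le Cm^{3/2}\sqrt n\log n,\qquad|\E\cp(\cS_n)-\gamma n|\le C\sqrt n .
\]
\end{cor}

\begin{proof}
The first bound is \eqref{eq:W} with $k=0$ and $L=\lceil\log_2n\rceil$. Next, \eqref{eq:W} for a walk with $2^kn$ points gives $0\le\E\cp(\cS_n)-2^{-k}\E\cp(\cS_{2^kn})\le C\sqrt n$. Let $k\to\infty$.
\end{proof}

\subsection{The Gaussian Regime}

The next statement is used in both regimes.

\begin{prop}\label{prop:gaussian}
Let $1\ll b\le(\log n)^2$ and $L=\lceil14\log_2\log n\rceil$. For every $\lambda>0$,
\[
\lim_{n\to\infty}\frac1b\log\PP\big(\pm\Wb_L\ge\lambda\sqrt{nb\log n}\big)=-\frac{\lambda^2}{2\sigma^2}.
\]
\end{prop}

\begin{proof}
Put $T=n2^{-L}$ and $X_j=\cp(A_{L,j})-\E\cp(A_{L,j})$. Let $X_j'=X_j\mathbf 1\{|X_j|\le\sqrt T(\log n)^6\}$. Corollary~\ref{cor:apriori} with $m=2\lceil(\log n)^3\rceil$ gives, for large $n$,
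\[
\PP(X_j'\ne X_j)\le\big(C(\log n)^{-1/2}\big)^m\le e^{-(\log n)^3}.
\]
Hence $\Wb_L-\sum_jX_j'$ is negligible at any scale. Since $|X_j|\le n$ and $\log T\sim\log n$, the same bound and \eqref{eq:var} give
\[
\sum_j|\E X_j'|\to0,\qquad\sum_j\E(X_j')^2\sim\sigma^2n\log n .
\]
Fix $\theta\in\R$ and let $\alpha=\theta\sqrt{b/(n\log n)}$. Then $|\alpha X_j'|\le|\theta|(\log n)^{-1/2}$. By independence and Taylor's formula,
\[
\log\E\exp\Big(\alpha\sum_jX_j'\Big)=(1+o(1))\frac{\alpha^2}2\sum_j\E(X_j')^2+o(1)=\Big(\frac{\theta^2\sigma^2}2+o(1)\Big)b .
\]
The G\"artner--Ellis theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
Take $L$ as in Proposition~\ref{prop:gaussian} and $m=2\lceil b\rceil$. Both $L$ and $b$ are $o(\sqrt{\log n})$, so \eqref{eq:W} gives
\[
\|\Wb_0-\Wb_L\|_{L^m}\le C\sqrt{nb}\,(L+b)=o\big(\sqrt{nb\log n}\big).
\]
The theorem follows from \eqref{eq:negl} and Proposition~\ref{prop:gaussian}.
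\end{proof}

\section{Deviations of the energy}\label{sec:energy}

\subsection{Preliminaries}

From now on $1\ll b\ll n^{1/3}$, and
\[
r:=\sqrt{n/b},\qquad\zeta:=\sqrt{nb^3}=n^2/r^3,\qquad m:=2\lceil b\rceil .
\]
Note that $r\ge b$ for large $n$. Fix a sequence $\epsilon=\epsilon_n\to0$ such that
\begin{equation}\label{eq:eps}
\epsilon^{-p}\big(b^{-1}+b^3/n\big)\to0\quad\text{for every }p>0,
\end{equation}
for example $1/\epsilon=\log\min(b,n/b^3)$. Let $t=\lceil\epsilon r^2\rceil$, $H=H_t$, $K=K_t$, and $M=K(0)$. Then $\|\mu\|_K\le\sqrt M\|\mu\|_1$ for all $\mu$, and
\begin{equation}\label{eq:M}
M\le Ct^{-3/2}\le C\epsilon^{-3/2}r^{-3},\qquad Mn^2\le C\epsilon^{-3/2}\zeta,\qquad Mn\le C\epsilon^{-3/2}\sqrt{b^3/n}\to0 .
\end{equation}
Finally, define $k_*$ by $b^2/2<2^{k_*}\le b^2$, and set $\Delta:=W_{k_*}-W_0$. Theorem~\ref{thm:non-gaussian} will follow from the next two propositions.

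\begin{prop}\label{prop:reduction}
The random variables $\Delta-\gamma^2\|\ell\|_K^2$ and $n\sqrt M\,\|e_{\cS_n}-\gamma\ell\|_K$ have $L^m$ norm $o(\zeta)$.
\end{prop}

\begin{prop}\label{prop:energy}
The variables $Y_n:=\|\ell\|_K/\sqrt\zeta$ satisfy a large deviation principle on $[0,\infty)$ with speed $b$ and rate function
\[
J(y)=\frac1{10}\Big(\frac{y^2}{5\kappa^4}\Big)^{2/3}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $N=2^{k_*}$. Write $I_j$, $A_j$, $\ell_j$ for the objects of generation $k_*$, and put $e_j=e_{A_j}$ and $e=\sum_je_j$.

\emph{Step 1: the short-range part.} Let $R=\sum_{i\ne j}\langle\ell_i,H\ell_j\rangle=\sum_{k<k_*}\Lambda_k(H)$. For $k<k_*$ we have $2^{k/2}\le2^{-k/4}b^{3/2}$. Thus \eqref{eq:Lambda} and $H\le G_D$ give
\[
\|\Lambda_k(G_D)\|_{L^m}\le C2^{-k/4}\zeta,\qquad\|\Lambda_k(H)\|_{L^m}\le C\min\big(2^{-k/4},2^k\sqrt\epsilon\big)\zeta .
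\]
Summing over $k$ and using dominated convergence, we get $\|\Delta\|_{L^m}\le C\zeta$ and $\|R\|_{L^m}=o(\zeta)$.

\emph{Step 2: from $\Delta$ to $\|e\|_K^2$.} Since $e_j\le\ell_j$, we have $\|e\|_1\le n$ and $\sum_j\|e_j\|_K^2\le CMn^2/N$. Lemma~\ref{lem:union} with $F=K$ yields
\[
\|e\|_K^2-CMn^2/N-Mn\Delta\ \le\ \Delta\ \le\ \|e\|_K^2+R .
\]
By Step 1, \eqref{eq:eps}, and \eqref{eq:M}, the difference $\Delta-\|e\|_K^2$ has $L^m$ norm $o(\zeta)$.

\emph{Step 3: from $e$ to $\gamma\ell$.} Let $T=n/N$, so that $T\ge b$ and $T/t\le C/(\epsilon b)$. The variables $\xi_j=\|e_j-\gamma\ell_j\|_K$ are independent, by translation invariance. They are at most $CTt^{-3/4}$, since $|e_j-\gamma\ell_j|\le\ell_j$. Moving all the mass of $e_j-\gamma\ell_j$ to the first point $x$ of the piece gives
\[
\xi_j\le\sum_{i\in I_j}\|\delta_{S_i}-\delta_x\|_K+\sqrt M\,\big|\cp(A_j)-\gamma|I_j|\big| .
\]
For $i\ge0$ we have
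\[
\E\|\delta_{S_i}-\delta_0\|_K^2=2K(0)-2\E K(S_i)=2\sum_{2t\le s<2t+i}p_s(0)\le Cit^{-5/2}.
\]
Together with Corollary~\ref{cor:apriori}, this shows that
\[
\E\xi_j\le CTt^{-3/4}\big(\sqrt{T/t}+T^{-1/2}\log T\big)\le CTt^{-3/4}b^{-1/4}
\]
for large $n$. Now $\|e-\gamma\ell\|_K\le\sum_j\xi_j$, and Lemma~\ref{lem:sums} gives
\[
\Big\|\sum_j\xi_j\Big\|_{L^m}\le Cnt^{-3/4}\big(b^{-1/4}+\sqrt{m/N}+m^{3/2}/N\big)\le Cnt^{-3/4}b^{-1/4}.
\]
Hence $n\sqrt M\|e-\gamma\ell\|_K$ has $L^m$ norm at most $C\epsilon^{-3/2}b^{-1/4}\zeta=o(\zeta)$.

The first claim now follows from Step 2 and the inequality $|\|e\|_K^2-\gamma^2\|\ell\|_K^2|\le2n\sqrt M\|e-\gamma\ell\|_K$. The second follows because $n\sqrt M\|e-e_{\cS_n}\|_K\le Mn\Delta$, by Lemma~\ref{lem:union}.
\end{proof}

We turn to Proposition~\ref{prop:energy}. For $\theta\in\R$, define
\begin{equation}\label{eq:Psi}
\Psi(\theta):=\sup_{u\ge0}\Big\{\sqrt5\,\kappa^2\theta\,u^{3/4}-\frac u{10}\Big\}=\sup_{y\ge0}\{\theta y-J(y)\}.
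\end{equation}
This is a constant multiple of $\max(\theta,0)^4$, so it is differentiable. Since $J$ is convex and continuous, the G\"artner--Ellis theorem reduces the proposition to
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}\frac1b\log\E e^{\theta bY_n}=\Psi(\theta).
\end{equation}
It suffices to treat $\theta>0$. Indeed, let $\Psi_n(\theta)=b^{-1}\log\E e^{\theta bY_n}$. For $\theta<0<\theta'$, convexity gives $0\ge\Psi_n(\theta)\ge\theta\Psi_n(\theta')/\theta'$, and $\Psi(\theta')/\theta'\to0$ as $\theta'\downarrow0$.

So fix $\theta>0$, and let $\beta=\theta/\sqrt r$, so that $\theta bY_n=\beta\|\ell\|_K$. Implied constants may now depend on $\theta$. Call $\varphi$ \emph{admissible} if $\varphi=\beta Kw$ for some finitely supported $w\ge0$ with $\|w\|_K\le1$. By the Cauchy--Schwarz inequality, an admissible $\varphi$ satisfies
\begin{equation}\label{eq:admissible}
\langle\mu,\varphi\rangle\le\beta\|\mu\|_K\ \text{ for all summable }\mu,\qquad0\le\varphi\le h:=\beta\sqrt M=O(\epsilon^{-3/4}r^{-2}).
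\end{equation}
We associate with $\varphi$ the self-adjoint operator $Q=e^{\varphi/2}Pe^{\varphi/2}$ on $\ell^2(\Z^5)$. Its powers are given by
\begin{equation}\label{eq:FK}
Q^sv(x)=\E^x\Big[\exp\Big(\tfrac12\varphi(S_0)+\sum_{0<i<s}\varphi(S_i)+\tfrac12\varphi(S_s)\Big)v(S_s)\Big].
\end{equation}
Let $\cE(g)=\langle g,(1-P)g\rangle=\frac1{10}\sum(g(x)-g(y))^2$, where the sum is over the edges $\{x,y\}$ of $\Z^5$. If $\|g\|_2=1$ and $v=e^{-\varphi/2}g$, then
\begin{equation}\label{eq:rayleigh}
\langle v,Qv\rangle=1-\cE(g),\qquad\|v\|_2^2=\langle g^2,e^{-\varphi}\rangle .
\end{equation}

\subsection{Upper Bound}

We first transfer \eqref{eq:GN} to the lattice.

\begin{lemma}\label{lem:GN}
Uniformly over $g:\Z^5\to\R$ with $\|g\|_2=1$, and with $u=10r^2\cE(g)$,
\[
r^{3/2}\|g^2\|_K\le\big(\sqrt5\,\kappa^2+o(1)\big)u^{3/4}+o(1)\,u^{1/2}.
\]
\end{lemma}

\begin{proof}
Extend $g$ to a function $f$ on $\R^5$ by multilinear interpolation on each unit cube. Jensen's inequality gives $\|f\|_2\le1$ and $\|\nabla f\|_2^2\le10\cE(g)=u/r^2$. On each cube, the oscillation of $f$ is at most the sum of the absolute increments of $g$ along its edges. Therefore $\rho(x):=\int_{x+[0,1)^5}f^2$ satisfies
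\[
\|\rho-g^2\|_1\le2\|f-g(\lfloor\cdot\rfloor)\|_2\le C\sqrt u/r .
\]
It follows that $r^{3/2}\|\rho-g^2\|_K\le C\epsilon^{-3/4}r^{-1}\sqrt u=o(1)\sqrt u$.

Next, $K\le\min(G_D,M)$ and $M\to0$. So \eqref{eq:standard} implies that $K(\lfloor x\rfloor-\lfloor y\rfloor)\le(5+o(1))G(x-y)$, uniformly in $x,y\in\R^5$. By \eqref{eq:GN},
\[
\|\rho\|_K^2\le(5+o(1))D(f)\le(5+o(1))\kappa^4u^{3/2}r^{-3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:block}
Let $\tau=\lceil r^2\sqrt b\,\rceil$. Uniformly over $x\in\Z^5$ and admissible $\varphi$,
\[
\E^x\exp\Big(\sum_{0\le i<\tau}\varphi(S_i)\Big)\le\exp\big((\Psi(\theta)+o(1))\sqrt b\,\big).
\]
\end{lemma}

\begin{proof}
The kernel of $Q$ is nonnegative, so $\|Q\|=\sup_v\langle v,Qv\rangle/\|v\|_2^2$. Jensen's inequality gives $\langle g^2,e^{-\varphi}\rangle\ge e^{-\langle g^2,\varphi\rangle}$. Hence, by \eqref{eq:rayleigh}, \eqref{eq:admissible}, and Lemma~\ref{lem:GN},
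\[
r^2\log\|Q\|\le\sup_{\|g\|_2=1}\big\{\theta r^{3/2}\|g^2\|_K-r^2\cE(g)\big\}\le\Psi(\theta)+o(1).
\]
Let $s=\lceil r^2\rceil$ and $B=\{y:|y-x|_\infty\le br\}$. We bound $\varphi$ by $h$ during the first $s$ steps and use \eqref{eq:FK} afterwards. The contribution of the event $\{S_\tau\in B\}$ is then at most
\[
e^{h(s+1)}\big\langle p_s(\cdot-x),Q^{\tau-s}\mathbf 1_B\big\rangle\le e^{h(s+1)}\|p_s\|_2\,|B|^{1/2}\,\|Q\|^{\tau-s}.
\]
Here $\|p_s\|_2^2=p_{2s}(0)\le Cr^{-5}$, so $\|p_s\|_2|B|^{1/2}\le Cb^{5/2}$. Also $h(s+1)=O(\epsilon^{-3/4})=o(\sqrt b)$. This contribution therefore satisfies the claimed bound. By Hoeffding's inequality, the event $\{S_\tau\notin B\}$ contributes at most $10\exp(h\tau-b^2r^2/(2\tau))$. This tends to zero, since $h\tau=O(\epsilon^{-3/4}\sqrt b)$ and $b^2r^2/\tau\sim b^{3/2}$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:laplace}]
We bound $\|\ell\|_K$ by a sum of linear functionals, each determined by the past of the walk. Let $q=\lceil\sqrt b\,\rceil$, so that $q\tau\ge n$, and let $a=\tau\sqrt{Mq}$. Define
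\[
\nu_j=\sum_{(j-1)\tau\le i<j\tau}\delta_{S_i},\qquad\eta_j=\nu_1+\dots+\nu_j,\qquad F_j=\big(a^2+\|\eta_j\|_K^2\big)^{1/2},\qquad w_j=\eta_j/F_j,
\]
with $\eta_0=0$. We have $F_j^2=F_{j-1}^2+2\langle\nu_j,K\eta_{j-1}\rangle+\|\nu_j\|_K^2$. By concavity of the square root,
\[
F_j\le F_{j-1}+\langle\nu_j,Kw_{j-1}\rangle+\frac{M\tau^2}{2a}.
\]
Since $K\ge0$ and $\ell\le\eta_q$, summing over $j$ gives
\[
\beta\|\ell\|_K\le\beta F_q\le\frac32\beta a+\sum_{j=1}^q\langle\nu_j,\beta Kw_{j-1}\rangle .
\]
Here $\beta a=h\tau\sqrt q=O(\epsilon^{-3/4}b^{3/4})=o(b)$. The function $\beta Kw_{j-1}$ is admissible, and it is determined by the walk before time $(j-1)\tau$. Applying the Markov property and Lemma~\ref{lem:block} for $j=q,q-1,\dots,1$, we obtain
\[
\log\E e^{\beta\|\ell\|_K}\le o(b)+q(\Psi(\theta)+o(1))\sqrt b=(\Psi(\theta)+o(1))\,b .\qedhere
\]
\end{proof}

\subsection{Lower Bound}

For the lower bound, a single admissible function is enough.

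\begin{proof}[Proof of the lower bound in \eqref{eq:laplace}]
Fix $f\in C_c^\infty(\R^5)$ with $\|f\|_2=1$. Let $g$ be the multiple of $f(\cdot/r)$ on $\Z^5$ with $\|g\|_2=1$. Then
\begin{equation}\label{eq:test}
r^2\cE(g)\to\frac1{10}\|\nabla f\|_2^2,\qquad\liminf_{n\to\infty}r^3\|g^2\|_K^2\ge5D(f).
\end{equation}
The first limit is a Riemann sum. The second statement holds with $G_D$ in place of $K$, by \eqref{eq:standard} and Fatou's lemma, and the difference is $r^3\langle g^2,Hg^2\rangle\le2tr^3\max g^2=O(\epsilon)$.

Take $\varphi=\beta Kg^2/\|g^2\|_K$ and $v=e^{-\varphi/2}g$. Let $n'$ be the even number in $\{n,n+1\}$. By \eqref{eq:FK},
\[
\langle v,Q^{n'}v\rangle=\E\sum_xg(x)\,g(x+S_{n'})\exp\Big(\sum_{0<i<n'}\varphi(x+S_i)\Big).
\]
By \eqref{eq:admissible} and translation invariance, the exponent is at most $\beta\|\sum_{i=1}^n\delta_{S_i}\|_K$ for every $x$. This variable has the same law as $\beta\|\ell\|_K$. Moreover $\sum_x|g(x)g(x+S_{n'})|\le1$. Using Jensen's inequality for the spectral measure of $v$, we conclude that
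\[
\E e^{\beta\|\ell\|_K}\ge\langle v,Q^{n'}v\rangle\ge\langle v,Qv\rangle^{n'}\,\|v\|_2^{-2(n'-1)}.
\]
Since $e^{-\varphi}\le1-(1-h)\varphi$ and $\langle g^2,\varphi\rangle=\beta\|g^2\|_K$, we have $\|v\|_2^2\le\exp(-(1-h)\beta\|g^2\|_K)$. As $h\to0$, \eqref{eq:rayleigh} and \eqref{eq:test} now give
\[
\liminf_{n\to\infty}\frac1b\log\E e^{\beta\|\ell\|_K}\ge\theta\sqrt{5D(f)}-\frac1{10}\|\nabla f\|_2^2 .
\]
By density, $f$ can be chosen so that $D(f)/\|\nabla f\|_2^3$ is arbitrarily close to $\kappa^4$. The dilations $f\mapsto c^{5/2}f(c\,\cdot)$ preserve this ratio and $\|f\|_2$, while $\|\nabla f\|_2^2$ takes every value $u>0$. The supremum of the right-hand side is therefore $\Psi(\theta)$, by \eqref{eq:Psi}.
\end{proof}

This completes the proof of Proposition~\ref{prop:energy}.

\subsection{Proof of Theorem~\ref{thm:non-gaussian}}

Assume now that $b\gg\sqrt{\log n}$. We first show that $\Wb_{k_*}$ is negligible at scale $\zeta$. Passing to subsequences, we may assume that one of the following cases holds for all $n$.
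\begin{itemize}
\item If $b>(\log n)^2$, take $L=\lceil\log_2n\rceil$. Then $\Wb_L=0$.
\item If $b\le(\log n)^2$, take $L$ as in Proposition~\ref{prop:gaussian}. That proposition shows that $\Wb_L$ is negligible at scale $\zeta$, because $\zeta\gg\sqrt{nb\log n}$.
\end{itemize}
In both cases $k_*\le L\ll b$. So \eqref{eq:W} gives $\|\Wb_L-\Wb_{k_*}\|_{L^m}\le CL\sqrt{nb}=o(\zeta)$, which proves the claim.

By \eqref{eq:W}, we also have $\E\Delta\le Cb\sqrt n=o(\zeta)$. Write
\[
\cp(\cS_n)-\E\cp(\cS_n)=-\gamma^2\zeta Y_n^2+\Wb_{k_*}+\E\Delta-\big(\Delta-\gamma^2\|\ell\|_K^2\big).
\]
The last three terms are negligible at scale $\zeta$, the final one by Proposition~\ref{prop:reduction}. Proposition~\ref{prop:energy} therefore gives
\[
\lim_{n\to\infty}\frac1b\log\PP\big(\cp(\cS_n)-\E\cp(\cS_n)\le-\lambda\zeta\big)=-J\Big(\frac{\sqrt\lambda}\gamma\Big)=-\frac1{10}\Big(\frac\lambda{5\gamma^2\kappa^4}\Big)^{2/3}=-I_5(\lambda).
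\]
This proves Theorem~\ref{thm:non-gaussian}.\qed

\section{Application to the cross term}\label{sec:cross}

We keep the notation of Section~\ref{sec:energy}, assuming only $1\ll b\ll n^{1/3}$. A tilde refers to the second walk.

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Splitting $G_D=H+K$, we get
\[
\big|\chi(\cS_n,\tilde\cS_n)-\gamma^2\langle\ell,K\tilde\ell\rangle\big|\le\langle\ell,H\tilde\ell\rangle+n\sqrt M\big(\|e_{\cS_n}-\gamma\ell\|_K+\|e_{\tilde\cS_n}-\gamma\tilde\ell\|_K\big).
\]
The right-hand side has $L^m$ norm $o(\zeta)$, by Lemma~\ref{lem:mutual} and Proposition~\ref{prop:reduction}. So it suffices to show that $X_n:=\langle\ell,K\tilde\ell\rangle/\zeta$ satisfies $b^{-1}\log\PP(X_n\ge y^2)\to-2J(y)$ for every $y>0$.

By independence, $(Y_n,\tilde Y_n)$ satisfies a large deviation principle with rate $J(y)+J(\tilde y)$. If $X_n\ge y^2$, then $Y_n+\tilde Y_n\ge2y$. The upper bound thus follows from the convexity of $J$.

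For the lower bound, let $Z_n=\|\ell+\tilde\ell\|_K/\sqrt\zeta$. The measure $\ell+\tilde\ell$ dominates a translate of the occupation measure of a single walk with $2n-1$ points. Apply Proposition~\ref{prop:energy} to that walk, with speed $(2n-1)b/n$ and the same $\epsilon$. This leaves $r$ and $K$ unchanged and multiplies $\zeta$ by $4+o(1)$. Hence, for $z>y$,
\[
\PP(Z_n\ge2z)\ge e^{-(2J(z)+o(1))b}.
\]
Choose $\delta>0$ with $2z^2-(z+\delta)^2\ge y^2$. We have $Z_n\le Y_n+\tilde Y_n$, and $J$ is strictly convex and increasing. So the event $\{Z_n\ge2z,\ \max(Y_n,\tilde Y_n)\ge z+\delta\}$ has probability at most $e^{-(2J(z)+c)b}$ for some $c>0$ and all large $n$. On the rest of $\{Z_n\ge2z\}$,
\[
X_n=\tfrac12\big(Z_n^2-Y_n^2-\tilde Y_n^2\big)\ge2z^2-(z+\delta)^2\ge y^2 .
\]
Thus $\liminf b^{-1}\log\PP(X_n\ge y^2)\ge-2J(z)$. Letting $z\downarrow y$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

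\bibitem{AO} A.~Adhikari and I.~Okada, \emph{Moderate deviations for the capacity of the random walk range in dimension four}, arXiv:2310.07685.

\bibitem{AP} A.~Adhikari and J.~Park, \emph{Capacity of the range of random walk: Moderate deviations in dimensions 4 and 5}, arXiv:2507.05585.

\bibitem{AS} A.~Asselah and B.~Schapira, \emph{Deviations for the capacity of the range of a random walk}, Electron. J. Probab. \textbf{25} (2020), no.~154.

\bibitem{ASS18} A.~Asselah, B.~Schapira, and P.~Sousi, \emph{Capacity of the range of random walk on $\Z^d$}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7627--7645.

\bibitem{ASS19} A.~Asselah, B.~Schapira, and P.~Sousi, \emph{Capacity of the range of random walk on $\Z^4$}, Ann. Probab. \textbf{47} (2019), 1447--1497.

\bibitem{BCR} R.~Bass, X.~Chen, and J.~Rosen, \emph{Large deviations for Riesz potentials of additive processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 626--666.

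\bibitem{CBL} N.~Cesa-Bianchi and G.~Lugosi, \emph{Prediction, Learning, and Games}, Cambridge University Press, 2006.

\bibitem{Chen} X.~Chen, \emph{Random Walk Intersections: Large Deviations and Related Topics}, Math. Surveys Monogr. 157, Amer. Math. Soc., 2010.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{JO} N.~Jain and S.~Orey, \emph{On the range of random walk}, Israel J. Math. \textbf{6} (1968), 373--380.

\bibitem{Lat} R.~Lata\l a, \emph{Estimation of moments of sums of independent real random variables}, Ann. Probab. \textbf{25} (1997), 1502--1513.

\bibitem{LL} G.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{LG} J.-F.~Le Gall, \emph{Propri\'et\'es d'intersection des marches al\'eatoires. I}, Comm. Math. Phys. \textbf{104} (1986), 471--507.

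\bibitem{MV} C.~Mukherjee and S.~R.~S.~Varadhan, \emph{Brownian occupation measures, compactness and large deviations}, Ann. Probab. \textbf{44} (2016), 3934--3964.

\bibitem{Park} J.~Park, \emph{Asymptotics of Brownian occupation measures with unusually large intersections}, arXiv:2604.08127.

\bibitem{Pin} I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.

\bibitem{Sch} B.~Schapira, \emph{Capacity of the range in dimension 5}, Ann. Probab. \textbf{48} (2020), 2988--3040.

\end{thebibliography}

\end{document}
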